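# Global attraction and exponentially long transients of a synchronized cycle under dynamic random coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a ring of chaotic logistic maps whose links are redirected to random sites with probability $p$ at each update. Simulations at weak coupling have indicated that a synchronized cycle is a global attractor only in a window of $p$, above which its basin vanishes. We prove that for period two this window has no upper edge. For every coupling $0.1835\ldots<\epsilon\le 0.2404\ldots$, every size $N$ and every $p\in(0,1]$, almost every initial state converges almost surely to the synchronized two-cycle. The mean time for the synchronization error to fall below a fixed threshold is at most exponential in $N$. This order is attained near $\epsilon=1/4$, $p=1$, where the cycle is still a global attractor but the lattice stays unsynchronized for an exponentially long time.

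## I. Introduction

Many extended systems combine local interactions with long-range ones, and small-world networks [1] are a standard way to describe them. When the long-range links also change in time, they can strongly alter the dynamics. In rings of strongly coupled chaotic maps, for instance, they stabilize a homogeneous fixed point. This has been studied by simulation and by approximate linear analysis [2–4].

Rigorous work on maps with switching links has mostly concerned local stability, through Lyapunov exponents or mean-square criteria [5–7]. Such criteria do not give the size of a basin or the time needed to reach an attractor. These times can be enormous in extended systems [8], as simulations of circle maps on random networks also show [9].

Poria, Shrimali and Sinha [10] simulated the dynamically rewired logistic ring at weak coupling. They found that the basin size $B$ of a synchronized cycle rises to one at small $p$ and falls back to zero at larger $p$. They noted that synchronization might still occur after longer transients, and left this open. To our knowledge, neither global attraction nor the length of the transients has been established analytically for this model.

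In this paper we prove that $B=1$ for **every** $p>0$ and every $N$, throughout the range of couplings in which the two-cycle is linearly stable on all regular rings. This range contains the values $\epsilon=0.19$ and $0.20$ simulated in [10]. We then bound the synchronization time exponentially in $N$ from above, and prove a lower bound of the same exponential order in an open set of parameters.

Some general ideas are borrowed. Combining reachability with local stability is standard for Markov chains [11], and our local estimate is of the mean-square type used in [6]. The passage from a persistent limiting system to exponentially long lifetimes comes from population dynamics [12,13]. We prove the forms that we need.

## II. Model

The variables $x_n(i)\in[0,1]$ on a ring of $N\ge2$ sites evolve by

$$x_{n+1}(i)=(1-\epsilon)f(x_n(i))+\frac{\epsilon}{2}\{x_n(\xi)+x_n(\zeta)\},\qquad f(x)=4x(1-x).\tag{1}$$

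With probability $1-p$, the inputs $\xi,\zeta$ are the two neighbours of $i$. With probability $p$, they are independent and uniform on $\{1,\dots,N\}$, as in [2,4], so a site may draw itself or draw one site twice. These choices are independent for all sites and times. Our results also hold if the two links of a site are rewired separately.

A *wiring* is a choice of inputs for all sites. In either version, a site draws both inputs from a given set of $k$ sites with probability at least $(pk/N)^2$.

With $u=4(1-\epsilon)(x-\frac12)$, a site at $u$ whose inputs have mean $w$ moves to

$$F(u,w)=2(1-\epsilon)^2-u^2+\epsilon w.\tag{2}$$

Homogeneous states follow $g(u)=F(u,u)$, which is affinely conjugate to the logistic map with parameter $r=4-3\epsilon$. Its fixed points are $x=0$ and $x=3/4$, and its two-cycle is

$$l=\tfrac12(1+\epsilon-\sqrt D),\qquad h=\tfrac12(1+\epsilon+\sqrt D),\qquad D=(1-3\epsilon)(5-3\epsilon).$$

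For $p=0$, a perturbation of wavenumber $q$ has two-step multiplier $(1+\epsilon-\epsilon\cos q)^2-D$. This lies in $(-1,1)$ for all $q$ exactly when $\epsilon_-<\epsilon<\epsilon_+$, where

$$\epsilon_-=1-\sqrt{2/3}=0.1835\ldots,\qquad \epsilon_+=(11-4\sqrt6)/5=0.2404\ldots$$

We assume $\epsilon_-<\epsilon\le0.26$ throughout, so that $3<r<1+\sqrt6$. It is classical that every orbit of $g$ then either lands on a fixed point or converges to the two-cycle.

The shifted coordinate $y=u-\epsilon/2\in[-r/2,\,r/2-\epsilon]$ turns $g$ into $G(y)=\gamma-y^2$, with $\gamma=r(r-2)/4$. The fixed points become $-r/2$ and $y^*=r/2-1$, and the cycle becomes $y_\pm=(1\pm\sqrt D)/2$. Under $G^2$,

$$\{|y|<y^*\}\ \text{ is attracted to } y_-,\qquad \{y^*<|y|<Y\}\ \text{ is attracted to } y_+,\tag{3}$$

where $Y=\frac12\sqrt{r^2-4}$. In our range, $0.61\le y^*<0.725$ and $Y>1.26$. We write $\mathcal E$ for the set of values that land on a fixed point.

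## III. Emergence of the synchronized cycle from almost every state

Define

$$\kappa=\max\{D-(1+\epsilon p)^2,\ (1+2\epsilon-\epsilon p)^2-D\},\qquad \Lambda=\kappa^2+9\epsilon^2p\,(\tfrac32-p).$$

**Theorem 1.** *Let $\epsilon_-<\epsilon\le\epsilon_+$, $0<p\le1$ and $N\ge2$. From every initial state, almost surely, the lattice either converges exponentially to the synchronized two-cycle or lands exactly on a homogeneous fixed point in finite time. The initial states from which the second outcome is possible have Lebesgue measure zero. Hence $B=1$.*

*The same holds for $\epsilon_+<\epsilon\le0.26$ whenever $\Lambda<1$.*

The second part covers a neighbourhood of $\epsilon=1/4$, $p=1$, where $\Lambda=17/32$. At that coupling the cycle is unstable on unrewired even rings, with multiplier $19/16$.

For $\epsilon\le\epsilon_+$ the condition $\Lambda<1$ is automatic. Indeed, $D<2$ and $(1+2\epsilon)^2-D\le1$ give $\kappa\le1-2\epsilon p$, so

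$$\Lambda\le1-\epsilon p\,(4-13.5\,\epsilon)<1.$$

We first show that the cycle captures nearby states, and then that it can be reached.

**Lemma 1.** *If $\Lambda<1$, the homogeneous state $l$ has a neighbourhood from which the lattice converges exponentially to the cycle with probability at least $1/2$.*

*Proof.* At a point $s\in\{l,h\}$, the linearized update is $-2s+\epsilon A$, where $A$ is the random input matrix. Its rows are independent and sum to one. Also $\mathbb EA=(1-p)S+p\Pi$, where $S$ averages over the two neighbours and $\Pi$ over all sites.

Write a perturbation as $b\mathbf 1+z$, with $\Pi z=0$. Then

$$z'=J_sz+\epsilon(I-\Pi)\chi,\qquad J_s=-2s+\epsilon(1-p)S,\qquad \chi=(A-\mathbb EA)z.$$

The vector $\chi$ has mean zero, and

$$\mathbb E\|\chi\|^2=p(1-p)\|Sz\|^2+\tfrac p2\|z\|^2.$$

For separately rewired links the value is $p(1-\frac p2)\|z\|^2$. Both are at most $\nu\|z\|^2$, where $\nu=p(\frac32-p)$. Over two steps the cross terms have mean zero, so

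$$\mathbb E\|z''\|^2\le\Big\{\|J_hJ_l\|^2+\epsilon^2\nu\big(\|J_h\|^2+\|J_l\|^2+\epsilon^2\nu\big)\Big\}\|z\|^2.$$

The symmetric matrix $J_hJ_l$ has eigenvalues $(1+\epsilon-\epsilon t)^2-D$ with $|t|\le1-p$, so its norm is at most $\kappa$. Moreover $\|J_h\|\le2h+\epsilon<2.79$ and $\|J_l\|\le2|l|+\epsilon<0.56$. Thus $\mathbb E\|z''\|^2\le\Lambda\|z\|^2$.

The uniform part obeys $b''=(1-D)b+O(\|z\|)$, with $|1-D|<1$. For small $a>0$, the form $Q=\|z\|^2+ab^2$ therefore contracts in expectation over two linearized steps. The nonlinear corrections are $O(Q^{3/2})$. Hence there are $\lambda<1$ and $Q_*>0$ such that the full dynamics satisfies $\mathbb EQ''\le\lambda Q$ whenever $Q\le Q_*$.

Stopped when $Q$ first exceeds $Q_*$, the process $\lambda^{-k}Q_{2k}$ is a nonnegative supermartingale. It is stopped with probability at most $Q_0/Q_*$. Otherwise it is almost surely bounded, and $Q$ decays exponentially. ∎

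Say that a site *listens to* another if it takes both inputs from it. A site at $y$ that listens to a site at $w$ moves to

$$G(y)+\epsilon(w-y).\tag{4}$$

**Lemma 2.** *Given $\rho,\delta>0$, there is an $M$, independent of $N$, with the following property. If two sites $j,k$ differ by at least $\rho$, some sequence of at most $M$ wirings brings all sites within $\delta$ of $l$. In these wirings, every site listens to itself, to $j$ or to $k$.*

*Proof.* We use three moves, working in the coordinate $y$. Put $t=\epsilon\sqrt D$. In our range,

$$0.25\le t\le0.271,\qquad 1.22\le\epsilon+\sqrt D\le1.598,\qquad -0.208\le y_-\le0.019.$$

(a) A site at $y^*$ that listens to any $w\ne y^*$ moves into $(0,1)\setminus\{y^*\}$. By (3), it leaves $\mathcal E$.

(b) A site at $-r/2$ that listens to a site at $y_+$ moves to $-2+4\epsilon-\frac32\epsilon^2+\frac t2\in[-1.2,-0.92]$. It also leaves $\mathcal E$.

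(c) Let a site at $y_-$ listen for two steps to a self-listening site that starts at $y_+$. By (4), it moves to

$$y_--t\,(2+\epsilon+\sqrt D+t)\in[-1.257,-0.84].$$

The other site is now back at $y_+$. By (3), the two sites converge to the cycle in the same phase once both listen to themselves. This remains true for nearby starting values.

Now let a self-listening *leader* start at $y_-$, and let a follower start anywhere. If the follower is in $\mathcal E$, it listens to itself until it is on a fixed point, and then leaves $\mathcal E$ by (a) or (b). It next listens to itself and approaches the cycle. If its phase is wrong, it uses (c).

Choose an open interval $J\ni y_-$, of length less than $\delta$, with $G^2(J)\subset J$. We have shown that every follower can be brought into $J$ at an even time. By continuity and compactness, finitely many sequences of moves suffice for all followers, provided the leader starts in a small open interval $J'$ with $y_-\in J'\subset J$. Followers that arrive early listen to themselves, so all can be placed in $J$ at one bounded time.

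It remains to bring $j$ or $k$ into $J'$. If either is outside $\mathcal E$, self-listening does this. Suppose both are in $\mathcal E$. The point $-r/2$ has no other preimage in the state interval, so one of them, say $j$, reaches $y^*$ by self-listening. Meanwhile $k$ can stay different from $j$, because listening to itself and listening to $j$ give different values in (4). Move (a) then takes $j$ out of $\mathcal E$.

Compactness of the set of pairs at distance at least $\rho$ bounds the length of this preliminary stage. ∎

*Proof of Theorem 1.* Let $\pi(x)$ be the probability of exponential convergence to the cycle from the state $x$. By Lemmas 1 and 2, $\pi$ has a positive lower bound on the states with two sites at distance at least $\rho$, for each $\rho>0$. By Lemma 1 and continuity, $\pi\ge1/2$ near any homogeneous state whose value is outside $\mathcal E$.

By Lévy's zero–one law, $\pi(x_n)\to0$ almost surely on the event that this convergence fails. All limit points of such a trajectory are therefore homogeneous, and their values form a set $\Omega\subset\mathcal E$ with $G(\Omega)\subset\Omega$. Thus either $\Omega=\{-r/2\}$ or $y^*\in\Omega$.

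Consider the second case. The interval $[-0.6,\gamma+0.01]$ is mapped into its interior by $G$, and meets $\mathcal E$ only at $y^*$. The differences between sites tend to zero, so a late visit near $y^*$ confines the trajectory to this interval. Hence $\Omega=\{y^*\}$.

In both cases the lattice converges to a homogeneous fixed point $u_f$. For any wiring, the deviation $e$ from it satisfies

$$\|e'\|_\infty\ge\big(2|u_f|-\epsilon-\|e\|_\infty\big)\|e\|_\infty,\qquad 2|u_f|-\epsilon\ge2-3\epsilon>1.$$

Convergence is thus possible only if $e$ becomes exactly zero.

Finally, for each finite sequence of wirings, $x_n(1)$ is a polynomial in the initial state. It is nonconstant, as its restriction to homogeneous states shows. It therefore equals $0$ or $3/4$ only on a null set, and there are countably many such sequences. ∎

## IV. Efficiency of synchronization

As in [4], we measure the synchronization error by the spatial variance

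$$Z_n=\frac1N\sum_i\big(x_n(i)-\bar x_n\big)^2.$$

Let $\tau_\eta$ be the first time at which $Z_n\le\eta$.

**Theorem 2.** *For $\epsilon_-<\epsilon\le0.26$ and $\eta>0$, there is a constant $C=C(\epsilon,\eta)$ such that $\mathbb E\tau_\eta\le(C/p)^{CN}$ for all $N$, all $p\in(0,1]$ and all initial states.*

*Proof.* Measure distances in $x$. Take $M$ from Lemma 2 with $\rho=\sqrt\eta$ and $\delta=\sqrt\eta/2$. Divide $[0,1]$ into $K\ge2\cdot4^M/\sqrt\eta$ equal cells, and group the sites by the cell they currently occupy.

If $Z>\eta$, at least $\eta N^2$ ordered pairs of sites differ by $\sqrt\eta$ or more. Some two groups therefore contain such a pair and have at least $\eta N/K^2$ members each. Take this pair as $j,k$, choose a representative of every other nonempty group, and apply Lemma 2 to the representatives.

Keep the groups fixed. Require each site to draw its inputs from the group to which its representative is told to listen. One update multiplies errors by at most $4$, so after at most $M$ updates we have $Z\le\eta$.

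If the groups have sizes $n_1,n_2,\dots$, each required update has probability at least

$$\Big(\frac{p\eta}{K^2}\Big)^{2N}\prod_m\Big(\frac{n_m}{N}\Big)^{2n_m}\ge\Big(\frac{p\eta}{K^3}\Big)^{2N}.$$

The last step uses that a distribution on $K$ points has entropy at most $\log K$. Repeating the attempt gives $\mathbb E\tau_\eta\le M(K^3/p\eta)^{2MN}$. ∎

The exponential order cannot be improved.

**Theorem 3.** *There are $\eta_0,c>0$ such that the following holds for all $(\epsilon,p)$ close enough to $(1/4,1)$ and all large $N$. From every initial state with $Z_0\ge1/24$,*

$$\mathbb P\big(\tau_{\eta_0}\le e^{cN}\big)\le e^{-cN}.$$

*Consequently $\mathbb E\tau_\eta=e^{\Theta(N)}$ for each fixed $\eta\in(0,\eta_0]$.*

Independent uniform initial values satisfy $Z_0\ge1/24$ except with exponentially small probability. For these parameters, the true basin size is one by Theorem 1. The basin size measured after any polynomial transient tends to zero as $N\to\infty$.

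To prove Theorem 3, set $\epsilon=1/4$ and $p=1$, and follow one site of an infinite lattice:

$$U_{n+1}=\tfrac98-U_n^2+\tfrac18(V_n+V_n'),\qquad |U_n|\le\tfrac32.\tag{5}$$

Here $V_n,V_n'$ are fresh independent inputs, each having the law $\mu_n$ of $U_n$. This defines a continuous map $\mu_{n+1}=\Phi\mu_n$. The mean $m_n$ and variance $v_n$ of $\mu_n$ obey

$$m_{n+1}=g(m_n)-v_n,\qquad v_{n+1}=\operatorname{Var}(U_n^2)+\frac{v_n}{32},\qquad \frac{v_n}{32}\le v_{n+1}\le10v_n.\tag{6}$$

**Proposition.** *There is a $\theta>0$ such that no orbit of $\Phi$ has $0<v_n\le\theta$ for all $n$.*

The mechanism involves *defects*, which are sites that oscillate out of phase with the majority. Two defects acting on one site create a third, whereas destroying a defect takes two disturbances in quick succession. At low density, creation is thus of second order and destruction of third order.

*Proof.* Suppose such an orbit exists. We will fix an even integer $L$, then a small $\alpha>0$, and finally $\theta$. The positive constants $C,c$, and those implicit in $O(\cdot)$, may depend on $L$ and $\alpha$. They do not depend on $\theta$, on time or on the orbit.

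*Step 1: the mean approaches the cycle.* Put

$$\phi(t)=1-e^{-400t^2},\qquad W_n=\mathbb E\,\phi(U_n-\tilde U_n),$$

where a tilde denotes an independent copy. Then $cv_n\le W_n\le Cv_n$.

For any random variable $X$, the quantity $\psi_X(\omega)=1-|\mathbb Ee^{i\omega X}|^2$ lies between $0$ and $\omega^2\operatorname{Var}X$. Its average over a centred Gaussian $\omega$ of variance $800$ is $\mathbb E\phi(X-\tilde X)$. Since $1-\psi$ is multiplicative over independent sums, (5) gives

$$W_{n+1}\ge\mathbb E\Big[\phi(U_n^2-\tilde U_n^2)+2\phi\big((U_n-\tilde U_n)/8\big)\Big]-Cv_n^2.$$

If $\max(|U_n|,|\tilde U_n|)\ge0.7$, the bracket is at least $\frac{33}{32}\phi(U_n-\tilde U_n)$. Indeed, when $|U_n-\tilde U_n|\le0.4$ we have $|U_n+\tilde U_n|\ge1$, and we use $\phi(t/8)\ge\phi(t)/64$. Otherwise the second term alone exceeds $2(1-e^{-1})$.

If $|m_n|\ge0.72$, the event $\max(|U_n|,|\tilde U_n|)<0.7$ has probability $O(v_n^2)$. Then $W_{n+1}\ge1.02\,W_n$ for small $\theta$. Since $W_n$ is positive and bounded, $|m_n|<0.72$ infinitely often.

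The map $g(u)=\frac{73}{64}-(u-\frac18)^2$ sends $[-0.72,1.141]$ into the interior of $[0.1,1.141]$. By (6), the mean therefore visits $[0.1,0.72]$, which is a compact subset of the basin of $l$ under $g^2$. For small $\theta$, after shifting time,

$$|m_n-s_n|\le\alpha/2\qquad(n\ge0),$$

where $s_n=l=0.10961\ldots$ for even $n$, and $s_n=h=1.14038\ldots$ for odd $n$.

*Step 2: typical values.* Call a value at time $n$ *quiet* if it is within $\alpha$ of $s_n$, and *loud* otherwise. By Chebyshev's inequality, it is loud with probability $O(v_n)$.

Consider a time window of bounded length around $n$. By (6), the variances within it are comparable. The value of the chain at its start and the subsequent inputs are independent. Hence two or more of them are loud with probability $O(v_n^2)$.

With all inputs on the cycle, two steps from an even time give

$$H(u)=c_h-(c_l-u^2)^2,$$

where $c_l=\frac98+\frac l4=1.15240\ldots$ and $c_h=\frac98+\frac h4=1.41009\ldots$ Replacing one input $s_n$ by $w$ adds a *kick* $(w-s_n)/8$ to that step.

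The even function $H$ increases on $[0,\sqrt{c_l}]$ and decreases afterwards. Some rounded values are:

| $u$ | 0 | 0.25 | 0.35 | 0.36 | 0.7 | 1.24 | 1.411 | 1.44 | 1.5 |
|---|---|---|---|---|---|---|---|---|---|
| $H(u)$ | 0.0821 | 0.2222 | 0.3494 | 0.3640 | 0.9713 | 1.2617 | 0.7070 | 0.5615 | 0.2054 |

The quartic $H(u)-u$ has one negative root, the root $l$, and one root in each of $(0.35,0.36)$ and $(1.24,1.411)$. For a large enough even $L$, we obtain two facts.

- **(H1)** $H^{L/2}$ maps $[-0.35,0.35]$ into $(-0.25,0.25)$, and $H$ maps $[-0.25,0.25]$ into its interior.
- **(H2)** $H$ maps the *core* $\mathcal C=[0.7,1.411]$ into $[0.706,1.4102]$. If $0.36\le|u|\le1.44$, all later iterates exceed $0.363$, and one of the first $L/2$ lies in $[1.24,1.4102]$.

Every interval computation below is made with quiet values replaced by $s_n$. Each involves a bounded number of steps and holds with room to spare. We fix $\alpha$ so small that all remain valid for quiet values.

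We use three nested ranges:

| | $n$ even | $n$ odd |
|---|---|---|
| $R_n$ | $[-0.32,\ 1.411]$ | $[-0.84,\ 1.32]$ |
| $R'_n$ | $[-0.32,\ 0.35]$ | $[0.93,\ 1.32]$ |
| $R''_n$ | $[-0.25,\ 0.25]$ | $[1.05,\ 1.18]$ |

Put $\beta_n=\mathbb P(0.35<U_n\le1.411)$ for even $n$, and $\beta_n=\beta_{n-1}$ for odd $n$. We claim that, for $n\ge2$,

$$\mathbb P(U_n\notin R_n)=O(v_n^2),\qquad \mathbb P(U_n\notin R_n')\le\beta_n+O(v_n^2).\tag{7}$$

For even $n$, we may assume that at most one of $U_{n-2}$ and the next four inputs is loud. There are three cases.

- If all inputs are quiet, $U_n\in[0.08,1.4102]$.
- If an even-time input is loud, $U_{n-1}\in[0.939,1.315]$ and $U_n\in[-0.3192,0.53]$.
- If an odd-time input is loud, $U_n\in[-0.23,0.16]$.

This proves (7) at even times. At the next step, quiet inputs send $R_n$ into $[-0.839,1.153]$ and $R_n'$ into $[1.02,1.153]$. A quiet site with one loud input goes into $[0.939,1.315]$. This proves (7) at odd times.

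*Step 3: the variance is controlled by $\beta$.* Consider the window of length $L$ or $L+1$ that starts at an even time and ends at $n$. Put $b_n=\sum_{j=n-L-1}^{n}\beta_j$. By (7), except with probability $O(b_n+v_n^2)$, the starting value and all inputs lie in the ranges $R'$, and at most one of them is loud.

In that event $U_n\in R_n''$. If no input is loud, this follows from (H1). A loud even-time input gives a value in $[1.08,1.171]$, followed by one in $[0.03,0.245]$. A loud odd-time input gives a value in $[0.08,0.14]$. Quiet inputs then preserve the ranges $R''$.

Now use

$$\operatorname{Var}(U_n^2)\le\mathbb E\big[(U_n-m_n)^2(U_n+m_n)^2\big].$$

On $R_n''$, the quantity $|U_n+m_n|$ is at most $0.361$ at even times and $2.321$ at odd times. Also

$$(0.361^2+\tfrac1{32})(2.321^2+\tfrac1{32})<0.88.$$

For small $\theta$ and even $n\ge L+4$, (6) therefore gives $v_{n+2}\le0.9\,v_n+C(b_n+b_{n+1})$. Squaring, using convexity and summing, we get

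$$\sum_{n\le T}v_n^2\le C+C\sum_{n\le T}\beta_n^2.\tag{8}$$

*Step 4: counting defects.* Observe the chain at even times. It becomes a *defect* on entering $\mathcal C$, and remains one until $|U_n|\le0.36$. Let $N_+(T)$ and $N_-(T)$ count creations and destructions up to time $T$. Then $N_+\le N_-+1$.

Suppose that $U_n\in\mathcal C$, with $n\ge2$ even. Quiet inputs give $U_{n+2}\in\mathcal C$. Suppose instead that exactly one of the next four inputs is loud, and that it lies in its range $R$.

- At the even time, it adds a kick in $[-0.054,0.163]$ to a value in $[-0.839,0.663]$. Then $U_{n+2}\in[0.61,1.411]$.
- At the odd time, it adds a kick in $[-0.248,0.023]$ to a value in $[0.706,1.411]$. Then $U_{n+2}\in[0.45,1.44]$.

In both cases, by (H2), further quiet inputs return the chain to $\mathcal C$ without destroying the defect. Together with (7), this gives

$$\mathbb P(\text{destruction before the next visit to }\mathcal C\mid U_n)\le Cv_n^2\qquad(U_n\in\mathcal C).\tag{9}$$

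Since $\mathbb P(U_n\in\mathcal C)\le C\theta$, it follows that

$$\mathbb EN_-(T)\le C+C\theta\sum_{n\le T}v_n^2.\tag{10}$$

We next show that, for each even $n$, a creation occurs in $(n,n+3L]$ with probability at least $c\beta_n^2$. Inputs not specified below are required to be quiet, which costs only a constant factor.

Suppose first that at least half of the mass $\beta_n$ lies in $(0.36,1.411]$. By (H2), there is an even $k\in[n,n+L]$ with $\mu_k([1.2,1.411])\ge c\beta_n$. With probability at least $c\beta_n^2$, the value $U_k$ is quiet and both its inputs lie in $[1.2,1.411]$. Then $U_{k+1}\in[1.41,1.47]$ and $U_{k+2}\in[-0.76,-0.57]$. By (H2), a defect is created.

Otherwise, at least half of the mass lies in $(0.35,0.36]$. A quiet site with one input from this interval goes into $[1.1704,1.1717]$ and then into $[0.03,0.041]$. Hence $\mu_{n+2}([0.03,0.041])\ge c\beta_n$.

With probability at least $c\beta_n^2$, the chain itself has $U_n\in(0.35,0.36]$ and receives one input from $[0.03,0.041]$ at time $n+2$. It is not a defect at time $n$. It has $U_{n+2}\in[0.349,0.365]$ and $U_{n+4}\in[0.365,0.392]$. Again (H2) gives a creation.

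Summing over $n$, and using (10) and (8),

$$c\sum_{n\le T}\beta_n^2\le\mathbb EN_+(T+3L)\le C+C\theta\sum_{n\le T}\beta_n^2.$$

For small $\theta$, this forces $\sum\beta_n^2<\infty$. Hence $\sum v_n^2<\infty$.

If $\mu_n(\mathcal C)>0$ at one even time, quiet inputs make it positive at all later even times. By (9), a defect present at a late enough time then survives forever with probability at least $1/2$. This contradicts $v_n\to0$. So $\mu_n(\mathcal C)=0$ at all even times, and (H2) gives

$$\operatorname{supp}\mu_n\cap\{0.36<|u|<1.44\}=\emptyset\qquad(n\text{ even}).\tag{11}$$

*Step 5: the support must spread.* If $P,Q\in\operatorname{supp}\mu_n$, then $F(P,Q)\in\operatorname{supp}\mu_{n+1}$. Start with a quiet support point $P$ and another support point $Q\ne P$. The iteration $(P,Q)\mapsto(F(P,P),F(P,Q))$ divides their difference by four, while $P$ approaches the cycle. At some even time we thus have two distinct support points in $[-0.36,0.36]$.

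From then on, iterate $(P,Q)\mapsto(F(P,Q),F(Q,P))$. After one step both points lie in $[0.9,1.215]$, and after two they lie in $[-0.13,0.62]$. By (11), they lie in $[-0.36,0.36]$ at every even time.

Their midpoint $w$ and half-difference $\delta$ obey

$$w'=g(w)-\delta^2,\qquad \delta'=-(2w+\tfrac14)\,\delta.$$

Starting at an even time, we have $|\delta'|\le|\delta|$ and $0.9\le w'\le\frac{73}{64}-\delta^2$. Therefore

$$w''\ge g\big(\tfrac{73}{64}-\delta^2\big)-\delta^2\ge g\big(\tfrac{73}{64}\big)>0.109.$$

At all later even times $w>0.109$, and so $w'\ge\frac98-0.36^2+\frac w4>1.022$. Each further pair of steps multiplies $|\delta|$ by at least $0.468\times2.294>1.07$. This is impossible for a bounded, nonzero $\delta$, and the Proposition follows. ∎

*Proof of Theorem 3.* Return to the coordinate $x$, rescaling $\theta$ accordingly. Give the probability measures on $[0,1]$ the Wasserstein-1 metric. This space is compact, and both $\Phi$ and the variance are continuous on it.

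Put $\theta_0=\min(\theta/2,1/24)$, and let $\mathcal K$ be the compact set of measures with variance at least $\theta_0$. By the Proposition and (6), every measure in $\mathcal K$ has a later iterate with variance greater than $2\theta_0$. By compactness, this takes at most $M$ steps, for some fixed $M$. The intermediate variances are at least $32^{-M}\theta_0$.

Set $\eta_0=32^{-M}\theta_0/2$. By uniform continuity, there is a $\delta>0$ with the following property. Any sequence of measures that starts in $\mathcal K$, and follows $\Phi$ with error at most $\delta$ per step, returns to $\mathcal K$ within $M$ steps and has variance above $\eta_0$ meanwhile. By repetition, its variance stays above $\eta_0$ for as long as the errors stay at most $\delta$.

Let $\hat\mu_n$ be the empirical measure of the lattice. Given the state at time $n$, the new site values are independent. The conditional mean of $\hat\mu_{n+1}$ equals $\Phi\hat\mu_n$ when $(\epsilon,p)=(1/4,1)$, and in general differs from it by $O(|\epsilon-\frac14|+1-p)$.

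Take $(\epsilon,p)$ close enough to $(1/4,1)$, and apply Hoeffding's inequality to a finite net of Lipschitz test functions. The error in one step then exceeds $\delta$ with probability at most $C_1e^{-c_1N}$, uniformly in the state. A union bound over $e^{c_1N/3}$ steps proves the probability estimate. Theorem 2 supplies the upper bound on the mean. ∎

*Caveat.* The lower bound is proved only in a non-explicit neighbourhood of $\epsilon=1/4$, $p=1$, and not at the couplings $0.19$ and $0.20$ covered by Theorems 1 and 2. The fast synchronization seen at small $p$ in [10] remains a numerical observation. We have not treated the four-cycles that occur for $\epsilon<\epsilon_-$.

## V. Conclusions

We have shown that any positive amount of dynamic rewiring makes the synchronized two-cycle a global attractor whenever that cycle is linearly stable on all regular rings. The result holds for every lattice size. At these couplings, the loss of the basin observed at large $p$ in [10] is therefore an effect of finite observation time.

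The mean time to reach a small synchronization error is at most exponential in the lattice size, and near $\epsilon=1/4$, $p=1$ it is exponential. There the cycle attracts almost every state of every finite lattice, while in the infinite lattice out-of-phase sites are created faster than they are destroyed. The limits of long time and large size then give basin sizes one and zero, depending on the order in which they are taken.
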